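# A Lyapunov convexity theorem for harmonic measures and hitting distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen and Netuka proved that a convex combination of harmonic measures is a weak limit of harmonic measures. We show that, on any finitely many bounded Borel functions, it *equals* the harmonic measure of a single open set lying between the intersection and the union of the given sets. This is deduced from an exact convexity theorem for the hitting distributions of a transient Borel right process, which holds if and only if no point is hit with positive probability. As a corollary, extremal representing measures are dense in every balayage space whose points are polar.

## 1. Introduction

### Previous results

Let $\omega_x^U$ denote the harmonic measure of an open set $U$ at $x$. Harmonic measures, and more generally reduced measures, are extreme points of the convex set of representing measures (Mokobodzki [Mo]; see also [BH, VI.12.5] and [F2]). So they do not form a convex set. Cole and Ransford [CR] asked whether their closure is convex.

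Hansen and Netuka answered this for the Laplacian and for Riesz potentials [HN1, Theorem 1.1]. Let $\nu$ be carried by an open set $W$, let $U_1,\dots,U_k\subset W$ be open, and let $\lambda$ be a probability vector. They found finite unions $C_m$ of disjoint closed balls in $\bigcup_jU_j$ whose balayage measures satisfy
$$\nu^{C_m\cup W^c}\longrightarrow\sum_j\lambda_j\,\nu^{U_j\cup W^c}\quad\text{vaguely.}\tag{1}$$
It follows that $\sum_j\lambda_j\omega_x^{U_j}$ is a limit of harmonic measures, and that extremal representing measures are dense.

The published version [HN2] sharpens this under a capacity doubling condition and extends it to a wide class of elliptic and subelliptic second order operators. The paper [HN3] treats the heat equation and space-time structures given by semigroups with strictly positive continuous densities.

These are the strongest results known to me. They are approximation theorems for continuous test functions, and their proofs use Harnack-type estimates.

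### New results

We replace approximation by equality, allow Borel test functions, and remove the structural assumptions on the process. We write $\mu(f)=\int f\,d\mu$, also for vector-valued $f$.

**Theorem A.** *Consider Brownian motion in $\mathbb R^d$, $d\ge2$ (the case $\alpha=2$), or the isotropic $\alpha$-stable process with $0<\alpha<\min(2,d)$. Let $U_1,\dots,U_k$ be open sets containing $x$. If $d=\alpha=2$, assume that their union has nonpolar complement. Let $\lambda$ be a probability vector and let $f:\mathbb R^d\to\mathbb R^n$ be bounded and Borel. Then there is an open set $U$ with*
$$\bigcap_jU_j\subset U\subset\bigcup_jU_j\qquad\text{and}\qquad\omega_x^U(f)=\sum_j\lambda_j\,\omega_x^{U_j}(f).$$
*If $\alpha=2$, one can also require $\partial U\subset\bigcup_j\partial U_j$.*

No regularity of the sets $U_j$ is needed.

For the general results, let $X$ be a Borel right process [Sh] on a metrizable Lusin space $E$, with lifetime $\zeta$ and cemetery $\Delta$. We put $X_\infty=\Delta$, and all functions vanish at $\Delta$. The potential kernel is
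$$Va(x)=\mathbb E^x\int_0^\infty a(X_t)\,dt.$$
We assume that $X$ is transient, meaning that $Va$ is finite for some Borel $a>0$. We fix a measure $\nu$ such that $\nu V$ is $\sigma$-finite.

A *randomized stopping time* is a stopping time for the filtration enlarged at time $0$ by an independent uniform variable. For such a time $T$ and a Borel set $A$, put
$$\mu_T=\mathbb P^\nu(X_T\in\cdot\,;\,T<\zeta),\qquad D_A=\inf\{t\ge0:X_t\in A\},\qquad \nu H_A=\mu_{D_A}.$$

Call a Borel set $B$ *diffuse* if $\mathbb P^\nu(D_{\{z\}}<\infty)=0$ for every $z\in B$. If points are polar, this just says that $B$ contains no atom of $\nu$.

**Theorem B.**

(i) *Let $B$ be diffuse and let $F$ be Borel. Let $T\le D_F$ be a randomized stopping time such that $\mu_T$ is carried by $B\cup F$. Let $f:E\to\mathbb R^n$ be Borel and $\mu_T$-integrable. Then there is a $\sigma$-compact set $A\subset B\setminus F$ such that $f$ is $\nu H_{A\cup F}$-integrable and*
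$$\nu H_{A\cup F}(f)=\mu_T(f).$$

(ii) *The range $\{\nu H_A(f):A\text{ Borel},\ \nu H_A(|f|)<\infty\}$ is convex for all $n$ and all Borel $f:E\to\mathbb R^n$ if and only if $E$ is diffuse.*

In the setting of (1), take $F=W^c$ and let $T=D_{U_j\cup W^c}$ with probability $\lambda_j$. If $\nu$ has no atom in $B=W\cap\bigcup_j\overline{U_j}$, then a single set $A\subset B$ reproduces the right side of (1) exactly on any finitely many integrable functions.

Away from the boundary of the range, compact sets suffice. Put
$$R(B,f)=\{\mu_T(f):\ \mu_T\text{ is carried by }B,\ \mu_T(|f|)<\infty\}.$$
This is a convex set containing $0$.

**Theorem C.** *Let $B$ be diffuse and let $f:E\to\mathbb R^n$ be Borel. Every point of the relative interior of $R(B,f)$ equals $\nu H_K(f)$ for some compact $K\subset B$.*

For approximation, atoms of $\nu$ do no harm.

**Corollary D.** *Suppose that $E$ is locally compact and that $\mathbb P^\nu(D_L<\infty)<\infty$ for all compact $L$. Suppose that $E\setminus N$ is diffuse for some Borel set $N$ with $\nu V(N)=0$; this holds whenever points are polar. Let $F$ be closed.*

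(a) *For every randomized stopping time $T\le D_F$ there are compact sets $K_m\subset E\setminus F$ with $\nu H_{K_m\cup F}\to\mu_T$ vaguely.*

(b) *For open sets $U_1,\dots,U_k$ and a probability vector $\lambda$, there are compact sets $K_m\subset\bigcup_jU_j$ with $\nu H_{K_m\cup F}\to\sum_j\lambda_j\,\nu H_{U_j\cup F}$ vaguely.*

Thus (1), with compact sets in place of unions of balls, and the density of extremal representing measures hold in every balayage space with polar points (see Section 6). Corollary D also covers every transient Lévy process with polar points, with or without transition densities.

### Methods and related work

The extreme point argument in Section 3 is modelled on Lindenstrauss's proof of Lyapunov's theorem [Li], and it uses a lemma of Rainwater [Ra]. Section 5 uses a probabilistic form of Schwarz's alternating method.

In discrete time, Feinberg and Piunovskiy [FP] proved an analogue of Theorem B for atomless Markov decision processes. Sokolov [So] recently realized finitely many constraints for Brownian stopping, at relative interior points, by Markovian stopping intensities. Those rules are still randomized; compare Corollary E below.

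## 2. Preliminaries

We use two standard theorems.

**(R) Rost's theorem** ([Ro]; for right processes see [F1]). *A measure $\rho$ on $E$ equals $\mu_T$ for some randomized stopping time $T$ if and only if $\rho V\le\nu V$.*

**(I) Inner approximation.** *For every Borel set $A$ there are increasing compact sets $C_i\subset A$ with $D_{C_i}\downarrow D_A$, $\mathbb P^\nu$-a.s.*

Statement (I) is Hunt's approximation theorem [BG, §I.10]. For right processes it follows from the section theorem and inner regularity of measures. It does not require transience.

Let $\mathcal M=\{\rho:\rho V\le\nu V\}$. This set is convex, and it contains every positive measure dominated by one of its elements.

Choose a Borel function $a_0>0$ with $\nu(Va_0)<\infty$. Let $E_0=E,E_1,E_2,\dots$ be a countable algebra generating the Borel sets, and put
$$a_m=a_01_{E_m},\qquad u_m=Va_m.$$
Then $u_0>0$ and $0\le u_m\le u_0$. By the monotone class theorem,
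$$\rho\in\mathcal M\iff\rho(u_m)\le\nu(u_m)\ \text{ for all }m\ge0.\tag{2}$$
By the strong Markov property,
$$\mu_T(u_m)=\mathbb E^\nu\int_T^\infty a_m(X_t)\,dt.\tag{3}$$

Given $f$, call a compact set $K$ *good* if the restrictions to $K$ of $f$ and of all $u_m$ are finite and continuous. Compact subsets and finite unions of good sets are good. If $K$ is good and $\rho\in\mathcal M$, then
$$\rho(K)\le c_K:=\mathbb P^\nu(D_K<\infty)\le\frac{\nu(u_0)}{\min_Ku_0}<\infty.\tag{4}$$

**Lemma 1** (Rainwater). *Let $\Sigma$ be a nonempty, weak\* compact, convex set of finite positive measures on a compact metric space $K$. Let $\rho$ be a finite measure on $K$ that is singular to each $\sigma\in\Sigma$. Then some Borel set carries $\rho$ and is null for every $\sigma\in\Sigma$.*

*Proof.* For continuous $h:K\to[0,1]$ put $\Psi(\sigma,h)=\sigma(h)+\rho(1-h)$. By singularity, $\inf_h\Psi(\sigma,h)=0$ for each $\sigma$. The minimax theorem gives functions $h_i$ with $\sup_\sigma\Psi(\sigma,h_i)\le2^{-i}$. The set $\{h_i\to1\}$ has the required properties. ∎

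We also use an elementary stability fact in finite-dimensional affine spaces.

**(S)** An interior point of a convex set is interior to the convex hull of finitely many points of that set. It stays interior to the hull when these points are moved slightly.

## 3. Proof of Theorem B

Write $\mu=\mu_T$. Steps 1–3 prove (i).

### Step 1. A compact convex set of competitors

Put $v(x)=\mathbb E^x\int_{D_F}^\infty a_0(X_t)\,dt$. This function is universally measurable, and $0\le v\le u_0$. For any randomized stopping time $T'$,
$$\mu_{T'}(v)=\mathbb E^\nu\int_{T'+D_F\circ\theta_{T'}}^\infty a_0(X_t)\,dt.$$
The lower limit equals $D_F$ if $T'\le D_F$. Otherwise it is strictly larger than $D_F$, and then $D_F<\zeta$. Hence
$$\mu_{T'}(v)=\nu(v)\iff T'\le D_F\ \text{ a.s.}\tag{5}$$

By Lusin's theorem, applied to the finite measure $u_0\mu$, there are disjoint good compact sets $K_1,K_2,\dots$ such that:

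- their union $Z$ carries $\mu$;
- each $K_j$ lies either in $F$ or in $B\setminus F$;
- $v$ is continuous on each $K_j$.

Let $w=u_0+|f|$, so that $\mu(w)<\infty$. Choose $b_j\ge1$ with $b_j\to\infty$ and $\sum_jb_j\,\mu(w1_{K_j})<\infty$. Define $\Phi=b_jw$ on $K_j$.

Identify a measure $\rho$ on $Z$ that is finite on each $K_j$ with the sequence $(\rho|_{K_j})_j\in\prod_jC(K_j)^*$. Give this space the product of the weak\* topologies. The set
$$\mathcal S_0=\{\rho\ge0:\rho(\Phi)\le\mu(\Phi)\}$$
is closed. It is bounded in each coordinate because $\min_{K_j}\Phi>0$. So it is compact.

Suppose that $h$ is continuous on each $K_j$ and $|h|\le w$. Then for $\rho\in\mathcal S_0$,
$$\sum_{j>J}\rho(|h|1_{K_j})\le\frac{\mu(\Phi)}{\inf_{j>J}b_j}.$$
Thus $\rho\mapsto\rho(h)$ is continuous on $\mathcal S_0$. By (2), the set
$$\mathcal S=\{\rho\in\mathcal S_0\cap\mathcal M:\ \rho(f)=\mu(f),\ \rho(v)=\nu(v)\}$$
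is compact and convex. It contains $\mu$ by (5).

By the Krein–Milman theorem, $\mathcal S$ has an extreme point $\rho$, which we now fix. By (R), $\rho=\mu_{T'}$ for some $T'$, and $T'\le D_F$ a.s. by (5). We will show that $\rho$ is a hitting distribution.

### Step 2. Extremality forces singularity

Fix $K=K_j\subset B\setminus F$ and $\delta>0$. Since $B$ is diffuse, $\rho$ has no atoms in $K$.

Give $Z$ the topology of the disjoint union of the sets $K_i$, and let $Z^*=Z\cup\{\Delta\}$ be its one-point compactification. For a finite positive measure $\pi$ on $K\times Z^*$ and a bounded Borel function $\varphi$ on $K$, define a signed measure $\eta_\varphi$ on $Z$ by
$$\eta_\varphi(h)=\int\varphi(x)\,\bigl(h(x)-h(y)\bigr)\,\pi(dx,dy).$$
Let $\Pi(K,\delta)$ be the set of those $\pi$ for which:

- (a) the restriction to $Z$ of the second marginal of $\pi$ is at most $\rho$;
- (b) $\eta_1(u_m)\le\nu(u_m)-\rho(u_m)$ for all $m$;
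- (c) $\eta_\varphi(u_m)\ge0$ for all $m$, and $\eta_\varphi(u_0)\ge\delta\int\varphi(x)\,d\pi$, whenever $0\le\varphi\in C(K)$.

Condition (c) says that certain finite signed measures on $K$ are positive. So it extends to bounded Borel $\varphi\ge0$.

The set $\Pi(K,\delta)$ is convex and contains $0$. It is also weak\* compact, for the following reasons. By (b) and (c), the mass of $\pi$ is at most $\nu(u_0)/\delta$. Condition (a) is closed, since it can be tested on $C_c(Z)$. Under (a), the integral of $u_m(y)$ over $\{y\in\bigcup_{i>J}K_i\}$ is at most $\sum_{i>J}\rho(u_01_{K_i})$, which tends to $0$ independently of $\pi$. Hence the functionals in (b) and (c) are continuous on the set defined by (a).

**Claim.** *The first marginal $\sigma$ of any $\pi\in\Pi(K,\delta)$ is singular to $\rho$.*

Suppose not. Then there are a Borel set $G\subset K$ and a constant $c$ with $\sigma(G)>0$ and $\sigma|_G\le c\rho$. The measure $\sigma|_G$ has no atoms, so $L^\infty(\sigma|_G)$ is infinite-dimensional.

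If $\varphi$ vanishes off $G$, then (a) gives
$$|\eta_\varphi|\le(c+1)\|\varphi\|_\infty\,\rho.$$
In particular, $f$, $v$ and $\Phi$ are $\eta_\varphi$-integrable. We can therefore choose such a $\varphi$ with $\sigma(|\varphi|)>0$ and $|\varphi|\le1/(c+1)$ that satisfies the $n+2$ linear equations
$$\eta_\varphi(f)=0,\qquad\eta_\varphi(v)=0,\qquad\eta_\varphi(\Phi)=0.$$
Then $\rho\pm\eta_\varphi\ge0$. Applying (c) to $1\pm\varphi$ and then using (b), we get
$$|\eta_\varphi(u_m)|\le\eta_1(u_m)\le\nu(u_m)-\rho(u_m).$$
By (2), $\rho\pm\eta_\varphi\in\mathcal S$. Since $\rho$ is extreme, $\eta_\varphi=0$.

This means that $\varphi\sigma$ is the second marginal of $\varphi(x)\pi$, restricted to $Z$. So $|\varphi|\sigma$ is dominated by the second marginal of $|\varphi(x)|\pi$. Integrating $u_0$ gives $\eta_{|\varphi|}(u_0)\le0$. But (c) gives $\eta_{|\varphi|}(u_0)\ge\delta\,\sigma(|\varphi|)>0$. This contradiction proves the claim.

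Apply Lemma 1 to the set of first marginals of $\Pi(K_j,1/i)$, and intersect the resulting sets over $i\ge1$. We obtain a Borel set $A_j\subset K_j$ such that
$$\rho(K_j\setminus A_j)=0,\qquad \pi(A_j\times Z^*)=0\ \text{ for all }i\ge 1,\ \pi\in\Pi(K_j,1/i).\tag{6}$$
By inner regularity we may take $A_j$ to be $\sigma$-compact. Let $A$ be the union of the sets $A_j$ over all $j$ with $K_j\subset B\setminus F$. Then $\rho$ is carried by $A\cup F$.

### Step 3. The process does not enter $A$ before $T'$

Suppose that $\mathbb P^\nu(D_A<T')>0$. By (I), there are an index $j$ and a compact set $C\subset A_j$ such that $S=D_C$ satisfies $\mathbb P^\nu(S<T')>0$. This number is finite by (4).

Let $\pi^0$ be the image of $\mathbb P^\nu(\,\cdot\,;S<T')$ under $(X_S,X_{T'})$. It is carried by $C\times Z^*$. The strong Markov property at $S$ and at $T'$ gives, for bounded Borel $\varphi$,
$$\int\varphi(x)\bigl(u_m(x)-u_m(y)\bigr)\,d\pi^0=\mathbb E^\nu\Bigl[\varphi(X_S)\int_S^{T'}a_m(X_t)\,dt\,;\ S<T'\Bigr].\tag{7}$$

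On $\{S<T'\}$ we have $S<\zeta$, so $\int_S^{T'}a_0(X_t)\,dt>0$. Let $e(X_S)$ be the conditional expectation of this integral given $X_S$, under $\mathbb P^\nu(\,\cdot\,;S<T')$. It is a.s. positive. Hence, for some $i$, the measure
$$\pi=1_{\{e(x)\ge1/i\}}\,\pi^0$$
is nonzero.

We check that $\pi\in\Pi(K_j,1/i)$. Condition (a) holds because $\rho=\mu_{T'}$. Condition (c) follows from (7) and the definition of $e$. Condition (b) follows from (7), since by (3)
$$\mathbb E^\nu\int_0^{T'}a_m(X_t)\,dt=\nu(u_m)-\rho(u_m).$$
But $\pi$ is carried by $A_j\times Z^*$, which contradicts (6).

Thus $T'\le D_{A\cup F}$ a.s. On $\{T'<\zeta\}$ we have $X_{T'}\in A\cup F$ a.s., so $T'=D_{A\cup F}$. On $\{T'\ge\zeta\}$ the process is at $\Delta$ at both times. Therefore $\nu H_{A\cup F}=\rho\in\mathcal S$, which proves (i).

### Proof of (ii)

If $E$ is diffuse, then by (i) with $F=\emptyset$ the range equals the convex set $R(E,f)$.

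Conversely, suppose that $c=\mathbb P^\nu(D_{\{z\}}<\infty)>0$ for some $z$. This number is finite because $c\,u_0(z)\le\nu(u_0)$. Take
$$f=\bigl(1,\ \min\{1,\operatorname{dist}(\cdot,z)\}\bigr).$$
The sets $\emptyset$ and $\{z\}$ give the values $(0,0)$ and $(c,0)$.

Suppose that $\nu H_A(f)=(c/2,0)$. Then $X_{D_A}=z$ a.s. on $\{D_A<\infty\}$, an event of measure $c/2$. On this event $D_A\circ\theta_{D_A}=0$, so the strong Markov property gives $\mathbb P^z(D_A=0)=1$. Hence $D_A\le D_{\{z\}}$ a.s., and $\mathbb P^\nu(D_A<\infty)\ge c$. This is a contradiction. ∎

## 4. Proof of Theorem C

Write $R(\cdot)=R(\cdot,f)$. All interiors are taken in the linear span of $R(B)$, which is also its affine hull. If this span is $\{0\}$, take $K=\emptyset$. Otherwise fix $y\in\operatorname{int}R(B)$.

**Step 1.** *For Borel $B'\subset B$, the vectors $\nu H_K(f)$ with $K\subset B'$ good are dense in $R(B')$.*

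Let $\rho\in\mathcal M$ be carried by $B'$, with $\rho(|f|)<\infty$. By Lusin's theorem there is a good set $L\subset B'$ such that $\rho(f1_L)$ is as close to $\rho(f)$ as we wish. Theorem B, applied to $\rho|_L\in\mathcal M$, gives $A\subset L$ with $\nu H_A(f)=\rho(f1_L)$.

Take compact sets $C_i\subset A$ as in (I). The paths are right continuous, $f$ is continuous on $L$, and $c_L<\infty$. So dominated convergence gives
$$\nu H_{C_i}(f)\to\nu H_A(f).\tag{8}$$
This proves Step 1. Taking a finite union of good sets and using (S), we obtain a good set $L_0\subset B$ with $y\in\operatorname{int}R(L_0)$.

**Step 2.** *Let $L\subset B$ be good, let $y\in\operatorname{int}R(L)$, and let $\varepsilon>0$. Then there is a compact set $L'\subset L$ with $y\in\operatorname{int}R(L')$ and $|\nu H_{L'}(f)-y|<\varepsilon$.*

Choose $\rho_1,\dots,\rho_q\in\mathcal M$, carried by $L$, such that $y$ is interior to the convex hull of the points $\rho_i(f)$. Choose $t\in(0,1)$ with
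$$2qt\,c_L\max_L|f|<\varepsilon/2.$$
The point $y$ is also interior to the hull of the points $(1-t)y+t\rho_i(f)$.

By Step 1 and (S), there is a compact set $K\subset L$ such that $|\nu H_K(f)-y|<\varepsilon/2$ and $y$ is interior to the hull of the points $\rho_i'(f)$, where
$$\rho_i'=(1-t)\,\nu H_K+t\rho_i.$$
Apply Theorem B to $\rho_i'$ and the function $(f,1_{L\setminus K})$. This gives $A_i\subset L$ with $\nu H_{A_i}(f)=\rho_i'(f)$ and
$$\mathbb P^\nu(D_{A_i}<D_K)\le\nu H_{A_i}(L\setminus K)=t\rho_i(L\setminus K)\le tc_L.$$

By (8) and (S), there are compact sets $K_i\subset A_i$ such that $y$ is interior to the hull of the points $\nu H_{K_i}(f)$. Put $L'=K\cup K_1\cup\dots\cup K_q$. Then $y\in\operatorname{int}R(L')$. Moreover $\mathbb P^\nu(D_{L'}\ne D_K)\le qtc_L$, so $|\nu H_{L'}(f)-\nu H_K(f)|<\varepsilon/2$. This proves Step 2.

**Step 3.** Iterating Step 2 gives compact sets $L_0\supset L_1\supset\cdots$ with $\nu H_{L_i}(f)\to y$. Let $K=\bigcap_iL_i$.

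By (4), a subsequence of $(\nu H_{L_i})$ converges weakly on $L_0$ to a measure $\rho$. This measure is carried by $K$. Since $L_0$ is good, $\rho(f)=y$, and $\rho\in\mathcal M$ by (2). Write $\rho=\mu_T$.

As $\rho$ is carried by $K$, we have $D_K\wedge\zeta\le T\wedge\zeta$ a.s. On the other hand, $D_{L_i}\le D_K$, so (3) gives
$$\mathbb E^\nu\int_T^\infty a_0(X_t)\,dt=\lim_i\nu H_{L_i}(u_0)\ge\mathbb E^\nu\int_{D_K}^\infty a_0(X_t)\,dt.$$
Since $a_0>0$, it follows that $T\wedge\zeta=D_K\wedge\zeta$ a.s. Hence $\rho=\nu H_K$ and $\nu H_K(f)=y$. ∎

## 5. Proof of Theorem A

Theorem B does not produce a closed stopping set, and the target vector may lie on the boundary of the range. We will remove a relatively closed set from $\bigcup_jU_j$ so that the target becomes a relative interior point, and then apply Theorem C.

### Step 0. Reductions and notation

Discarding some of the sets, we may assume that all $\lambda_j>0$.

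If $\alpha=2$, we may also assume that each $U_j$ is connected. Indeed, suppose $U^0$ solves the problem for the components containing $x$. Then $\partial U^0\subset\bigcup_j\partial U_j$. By continuity of the paths, $U=(\bigcup_jU_j)\setminus\partial U^0$ has the same harmonic measure at $x$ as $U^0$. It satisfies all the required inclusions.

Let $W=\bigcup_jU_j$, $\tau=D_{W^c}$ and $\tau_j=D_{U_j^c}$. Functions on $W$ are extended by $0$. Put $g(z)=f(z)-\omega_z^W(f)$ for $z\in W$. For $T\le\tau$, the strong Markov property gives
$$\mathbb E^xf(X_T)=\omega_x^W(f)+\mathbb E^xg(X_T).$$
Define kernels on $W$ by $Q_jh(z)=\mathbb E^zh(X_{\tau_j})$, so that $Q_jh=h$ off $U_j$. Put
$$\mu=\sum_j\lambda_jQ_j(x,\cdot),\qquad y=\mu(g).$$

Let $\Gamma_0=W\setminus\bigcap_jU_j$ if $\alpha<2$, and $\Gamma_0=W\cap\bigcup_j\partial U_j$ if $\alpha=2$. In both cases $\Gamma_0$ carries $\mu$ and is disjoint from $\bigcap_jU_j$. It suffices to find an open set $U\subset W$ with
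$$W\setminus U\subset\Gamma_0,\qquad\omega_x^U(g)=y.\tag{9}$$

The process killed on leaving $U_j$ has a strictly positive transition density. So an excessive function of this process that vanishes at $x$ vanishes on all of $U_j$. This has two consequences.

**(P1)** $Q_j(z,\cdot)\ll\mu$ for $z\in U_j$.

Indeed, $Q_j(\cdot,N)$ is excessive on $U_j$, and it vanishes at $x$ if $\mu(N)=0$.

**(P2)** If $C\subset U_j$ is compact and $\mu(C)>0$, then $\mathbb P^x(D_C<\tau_j)>0$.

Indeed, $C$ is nonpolar. It therefore has a regular point, because semipolar sets are polar for these processes. The excessive function $z\mapsto\mathbb P^z(X\text{ visits }C\text{ during }(0,\tau_j))$ equals $1$ at that point, so it is positive at $x$.

### Step 1. Alternating exits

Let $j(m)\in\{1,\dots,k\}$ be congruent to $m$ modulo $k$. Define
$$T_0=0,\qquad T_m=\inf\{t\ge T_{m-1}:X_t\notin U_{j(m)}\}\le\tau.$$
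Then $T_m\uparrow\tau$ a.s. Indeed, if $T_\infty=\lim_m T_m$ is finite, then $X_{T_m}\to X_{T_\infty}$ by quasi-left-continuity, and so $X_{T_\infty}$ lies in no $U_j$.

Let $O$ be the event that, for every $j$ and every $t<\tau$, the path visits $U_j^c$ during $[t,\tau)$. This event is invariant under shifts by times smaller than $\tau$. Up to a null set,
$$O=\{T_m<\tau\text{ for all }m\}.$$

On $O$, the sequence $X_{T_m}$ eventually leaves every compact subset of $W$. If $\tau<\infty$, it converges to $X_\tau\notin W$. The case $\tau=\infty$ has positive probability only when $d>\alpha$, and then $|X_t|\to\infty$.

### Step 2. The degenerate directions

Consider the linear space
$$\Lambda=\{\ell\in\mathbb R^n:\ \ell\cdot g=Q_j(\ell\cdot g)\ \ \mu\text{-a.e., for every }j\}.$$
Let $g'$ be the orthogonal projection of $g$ onto $\Lambda$. Then $Q_jg'=g'$ $\mu$-a.e. for every $j$.

Let $z\in U_i\cap U_j$ and $S=\tau_i\wedge\tau_j$. By (P1), the $\mathbb P^z$-law of $X_S$, restricted to $W$, is absolutely continuous with respect to $\mu$. Hence
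$$Q_ig'(z)=\mathbb E^z[Q_ig'(X_S)]=\mathbb E^z[Q_jg'(X_S)]=Q_jg'(z).$$
So there is a bounded Borel function $h$ on $W$ with $h=Q_jg'$ on $U_j$ for every $j$. It satisfies $h=g'$ $\mu$-a.e. By (P1), $Q_jh=h$ everywhere, for every $j$.

The set $\Gamma=\Gamma_0\cap\{h=g'\}$ carries $\mu$. Let $\mathcal T$ be the class of randomized stopping times $T\le\tau$ such that, $\mathbb P^x$-a.s.,
$$X_T\in\Gamma\ \text{ on }\{T<\tau\},\qquad T<\tau\ \text{ on }O.$$
Each $\tau_j$ belongs to $\mathcal T$. The set $R^*=\{\mathbb E^xg(X_T):T\in\mathcal T\}$ is convex and contains $y$. We claim that
$$R^*\subset y+\Lambda^\perp.\tag{10}$$

If $S$ is a stopping time with $T_{m-1}\le S\le T_m$, then $\mathbb E^xh(X_S)=\mathbb E^xh(X_{T_m})$, because $Q_{j(m)}h=h$. Given $T\in\mathcal T$, apply this to $S=T_{m-1}$ and to $S=(T\vee T_{m-1})\wedge T_m$. Subtracting gives
$$\mathbb E^xh(X_{T\wedge T_m})=\mathbb E^xh(X_{T\wedge T_{m-1}}).$$
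So all these expectations equal $h(x)$.

Almost surely $T\wedge T_m=T$ for large $m$. On $O$ this holds because $T<\tau=\lim_m T_m$. Off $O$ it holds because $T_m=\tau$ eventually. By bounded convergence,
$$\mathbb E^xg'(X_T)=\mathbb E^xh(X_T)=h(x).$$
This value does not depend on $T$, which proves (10).

### Step 3. The point $y$ is interior to $R^*$ in $y+\Lambda^\perp$

Otherwise there is a nonzero $\ell\in\Lambda^\perp$ such that $\ell\cdot y'\le\ell\cdot y$ for all $y'\in R^*$. Put $\gamma=\ell\cdot g$. Since all $\lambda_i>0$, each $\tau_i$ maximizes $\mathbb E^x\gamma(X_T)$ over $\mathcal T$. Fix $j$, and note that $\{\gamma\ne Q_j\gamma\}\subset U_j$.

Suppose that $G=\{\gamma<Q_j\gamma\}$ has positive $\mu$-measure. Choose $i$ with $Q_i(x,G)>0$. Let $T=\tau_i+\tau_j\circ\theta_{\tau_i}$ if $X_{\tau_i}\in G$, and $T=\tau_i$ otherwise. By (P1) and the definition of $O$, we have $T\in\mathcal T$. But
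$$\mathbb E^x\gamma(X_T)-\mathbb E^x\gamma(X_{\tau_i})=\int_G(Q_j\gamma-\gamma)\,dQ_i(x,\cdot)>0,$$
which is impossible.

Suppose that $\{\gamma>Q_j\gamma\}$ has positive $\mu$-measure. Choose a compact set $C\subset\Gamma\cap\{\gamma>Q_j\gamma\}$ with $\mu(C)>0$. Then $T=D_C\wedge\tau_j\in\mathcal T$. By (P2),
$$\mathbb E^x\gamma(X_T)-\mathbb E^x\gamma(X_{\tau_j})=\mathbb E^x\bigl[(\gamma-Q_j\gamma)(X_{D_C});\,D_C<\tau_j\bigr]>0,$$
which is again impossible.

So $\gamma=Q_j\gamma$ $\mu$-a.e. for every $j$. Thus $\ell\in\Lambda\cap\Lambda^\perp=\{0\}$, a contradiction.

### Step 4. A relatively closed set that catches the paths in $O$

Let $q(z)=\mathbb P^z(O)$ for $z\in W$. On $\{T_m<\tau\}$ we have $q(X_{T_m})=\mathbb P^x(O\mid\mathcal F_{T_m})$. By martingale convergence, $q(X_{T_m})\to1$ a.s. on $O$. By (P1) and induction, $X_{T_m}\in\Gamma$ for all $m\ge1$, a.s. on $O$.

Let $W_i\uparrow W$ be open sets that are relatively compact in $W$. By Step 1 and the preceding paragraph, a.s. on $O$ the process enters
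$$B_i=\bigl(\Gamma\cap\{q\ge1-2^{-i}\}\bigr)\setminus W_i$$
before $\tau$. Hence there is a compact set $C_i\subset B_i$ with
$$\mathbb P^x(O,\ D_{C_i}\ge\tau)\le2^{-i},\qquad\mathbb P^x(O^c,\ D_{C_i}<\tau)\le2^{-i}.\tag{11}$$
The first inequality is arranged by (I). The second follows from the strong Markov property and the lower bound on $q$.

Put $F_r=\bigcup_{i\ge r}C_i\subset\Gamma$. This union is locally finite in $W$, so $F_r$ is closed in $W$. By (11),
$$D_{F_r}<\tau\quad\text{a.s. on }O.\tag{12}$$
Moreover, for every $T\in\mathcal T$,
$$\mathbb P^x(D_{F_r}<T)\to0\qquad(r\to\infty).\tag{13}$$
To see this, note that the contribution of $O^c$ is at most $2^{1-r}$ by (11). On $O$ we have $T<\tau$. Also $D_{F_r}\ge D_{W_r^c}$, and $D_{W_r^c}\uparrow\tau$ a.s. by quasi-left-continuity. So the contribution of $O$ tends to $0$ as well.

### Step 5. Conclusion

Consider the convex sets
$$R_r=\{\mathbb E^xg(X_T):T\in\mathcal T,\ T\le D_{F_r}\}\subset y+\Lambda^\perp.$$
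If $T\in\mathcal T$, then $T\wedge D_{F_r}\in\mathcal T$. By (13), $\mathbb E^xg(X_{T\wedge D_{F_r}})\to\mathbb E^xg(X_T)$. By Step 3 and (S), we can therefore fix $r$ such that $y$ is interior to $R_r$ in $y+\Lambda^\perp$. In particular, $y$ lies in the relative interior of $R_r$.

Let $W'=W\setminus F_r$, and let $\tau'$ be the exit time of this open set. By (12) and the inclusion $F_r\subset\Gamma$, the times in the definition of $R_r$ are exactly the times $T\le\tau'$ with $X_T\in\Gamma$ a.s. on $\{T<\tau'\}$. Hence
$$R_r=\omega_x^{W'}(g)+R(\Gamma\cap W',\tilde g),\qquad\tilde g(z)=g(z)-\omega_z^{W'}(g).$$
Here $R(\cdot,\cdot)$ refers to the process started at $x$ and killed on leaving $W'$. This is a transient Borel right process. The set $\Gamma\cap W'$ is diffuse for it, because points are polar and $x\notin\Gamma$.

Theorem C gives a compact set $K\subset\Gamma\cap W'$ with
$$y=\omega_x^{W'}(g)+\mathbb E^x[\tilde g(X_{D_K});D_K<\tau']=\omega_x^{W'\setminus K}(g).$$
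Thus $U=W'\setminus K$ satisfies (9). ∎

## 6. Consequences and sharpness

### Proof of Corollary D

If points are polar, the countable set $N$ of atoms of $\nu$ satisfies the hypothesis.

Every $\rho\in\mathcal M$ satisfies $\rho(L)\le\mathbb P^\nu(D_L<\infty)$ for compact $L$. So the vague topology on $\mathcal M$ is metrizable. By right continuity and dominated convergence,
$$S_i\downarrow S\ \text{ a.s.}\quad\Longrightarrow\quad\mu_{S_i}\to\mu_S\ \text{ vaguely}.\tag{14}$$
Applying Theorem B to finitely many functions in $C_c(E)$, and then using (I) and (14), we get the following.

(∗) If $B$ is diffuse, $T\le D_F$, and $\mu_T$ is carried by $B\cup F$, then $\mu_T$ lies in the closure of $\{\nu H_{K\cup F}:K\subset B\setminus F\text{ compact}\}$.

(a) Let $\xi$ be uniform on $[0,1]$ and independent of everything else. Put $T_\varepsilon=(T+\varepsilon\xi)\wedge D_F$. The measure $\mu_{T+\varepsilon\xi}$ is at most $\varepsilon^{-1}\nu V$, so it does not charge $N$. Since $F$ is closed, $\mu_{T_\varepsilon}$ is carried by $(E\setminus N)\cup F$. Apply (∗) to $T_\varepsilon$, and let $\varepsilon\downarrow0$ using (14).

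(b) The paths are right continuous and spend no time in $N$. So $D_{U_j\setminus N}=D_{U_j}$ a.s. By (I) and (14), there are compact sets $C_{j,i}\subset U_j\setminus N$ with $\nu H_{C_{j,i}\cup F}\to\nu H_{U_j\cup F}$. Apply (∗), with $B=\bigcup_jU_j\setminus N$, to the time that equals $D_{C_{j,i}\cup F}$ with probability $\lambda_j$. Then let $i\to\infty$. ∎

### Balayage spaces

Consider a balayage space. After division by a strictly positive continuous hyperharmonic function, its positive hyperharmonic functions are the excessive functions of a Hunt process with bounded potential kernel [BH, IV.8.1]. The reduced measures of $\nu$ are then the measures $\nu H_A$.

As in [HN1], let $\nu(p)<\infty$ for some strictly positive continuous potential $p$. For compact $L$,
$$\mathbb P^\nu(D_L<\infty)\le\frac{\nu(p)}{\min_Lp}<\infty,\qquad \nu V(L)\le\|V1\|_\infty\,\mathbb P^\nu(D_L<\infty)<\infty.$$
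The set $\mathcal M$ is the set of representing measures of $\nu$ with respect to continuous potentials. Its extreme points are the reduced measures [BH, VI.12.5]. So Corollary D(a), with $F=\emptyset$, shows that *the extremal representing measures are dense whenever points are polar*.

### Space-time stopping

**Corollary E.** *Let $X$ be any Borel right process, not necessarily transient, with initial law $\nu$. Assume that $\mathbb P^\nu(X_t=z)=0$ for all $t>0$ and $z\in E$. Let $T$ be a randomized stopping time with $0<T<\zeta$ a.s. Let $f$ be Borel and $\mathbb R^n$-valued, with $\mathbb E^\nu|f(T,X_T)|<\infty$. Then the entry time $S$ of $(t,X_t)$ into some $\sigma$-compact subset of $(0,\infty)\times E$ satisfies $S<\zeta$ a.s. and*
$$\mathbb E^\nu f(S,X_S)=\mathbb E^\nu f(T,X_T).$$

*Proof.* The space-time process is a Borel right process. It is transient, since the function $e^{-t}$ has bounded potential. The set $(0,\infty)\times E$ is diffuse for it. Apply Theorem B to the function $(1,f)$. ∎

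This includes one-dimensional Brownian motion. For stopping problems over such times, with finitely many expectation constraints, neither randomization nor memory of the path is needed.

### Sharpness

1. By Theorem B(ii), the diffuseness assumption cannot be dropped, even for two bounded continuous test functions.

2. Theorem A fails for countably many test functions. A countable family can determine the measure, and a harmonic measure, being extreme, is not a proper convex combination of two different ones.

3. Theorem C does not extend to boundary points. Take Brownian motion in $\mathbb R^3$ started at $0$, with $B=\{z_1\ge1\}$ and $f=1$. Then $1\in R(B,f)$, but every compact subset of $B$ is hit with probability less than $1$.
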